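\documentclass[amsmath,amssymb,aps,nofootinbib,notitlepage]{revtex4-2}
\newcommand{\sr}{\sigma_{reac}}
\newcommand{\sfree}{\sigma_{free}}
\newcommand{\Ttoy}{T_{toy}}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Bounds on Nuclear Transparency from Reaction Cross Sections\\ in Cascade Models with Medium Effects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Final state interaction (FSI) models in neutrino event generators are tested against hadron-nucleus reaction cross sections and against nuclear transparency. Dytman {\it et al.} obtained a probe-independent curve that converts the first quantity into the second, provided the hadron-nucleon cross section does not depend on density. This work removes that assumption for straight-line cascades in spherical nuclei with a decreasing density profile. We prove that if neither the in-medium cross section nor the mean free path grows with density, their curve is a lower bound on transparency at every absorption strength. More generally, at fixed reaction cross section, transparency rises strictly as the medium suppression becomes steeper. The curve is thereby replaced by a probe-independent band in which every value is attained. A second upper bound needs only the nuclear density, the reaction cross section and the free hadron-nucleon cross section.
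\end{abstract}

\maketitle

\section{Introduction}

Neutrino oscillation experiments infer the beam energy from particles that leave a nucleus, so they need to know how often a hadron reinteracts on its way out~\cite{nustec}. This probability is still poorly constrained. T2K, for example, assigns a 30\% uncertainty to nucleon transparency~\cite{t2k}. Most event generators compute it with an intranuclear cascade~\cite{serber,metropolis}, in which the hadron moves classically with a local mean free path.

Two kinds of data test the mean free path. The total reaction cross section $\sr$ is measured with hadron beams. The transparency $T$ is the probability that a hadron created inside the nucleus escapes without interacting. Neutrino experiments need $T$, but despite a recent measurement~\cite{clas} far more is known about $\sr$. It is therefore useful to know how much one says about the other.

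Pandharipande and Pieper~\cite{pp} showed that proton transparency is sensitive to Pauli blocking, other medium effects and nucleon-nucleon (NN) correlations. Niewczas and Sobczyk~\cite{ns} confirmed this with NuWro. Kelly~\cite{kelly} found that transparencies computed with different optical potentials correlate well with absorption cross sections. Isaacson {\it et al.}~\cite{isaacson} simulated both quantities with correlated nuclear configurations. Cascades have since been benchmarked against optical potentials~\cite{niko}, and Gonz\'alez-Jim\'enez {\it et al.}~\cite{gj} recently studied how transparency depends on the radial distribution of the production point. Each of these works evaluates particular models.

The closest work is that of Dytman {\it et al.}~\cite{dytman}. Their toy model has a constant hadron-nucleon cross section. Eliminating it gives one curve $\Ttoy(\sr)$ per nucleus, the same for every hadron and energy, which they proposed as a baseline for measuring nuclear effects. The model leaves out the density dependence of the cross section, which is present in nearly all production codes. To our knowledge no general result gives the sign or size of the resulting departure from the curve. The isoperimetric inequalities of neutron transport~\cite{dresner} address a different question, the dependence on the shape of a body.

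The aim of this article is to supply such a result. Section~\ref{sec:rel} defines the model and states the bounds, and Sect.~\ref{sec:der} proves them. The hypotheses are checked for standard medium corrections in Sect.~\ref{sec:models}, and an example follows in Sect.~\ref{sec:comp}. The work is analytic throughout.

\section{Reaction cross section vs. transparency}
\label{sec:rel}

\subsection{General considerations}

Switching on Pauli blocking lowers $\sr$ and raises $T$. The question for validation is what happens after the model has been retuned to the measured $\sr$. Absorption has then been moved from the interior to the surface, and two effects compete. Hadrons produced deep inside meet less absorption near their starting point, but every escaping hadron must cross a darker surface. The second effect can win, as an example in Sect.~\ref{sec:disc} shows. We will prove that it never does when the mean free path grows outward.

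\subsection{Cascade model}

The nucleus is a sphere of radius $R$ with density $\rho(r)$ normalized to $A$. A hadron of given type and energy travels along $z$ at impact parameter $b$. Its inverse mean free path is $\mu(r)=\sigma(r)\rho(r)$, where $\sigma(r)$ is the in-medium cross section after Fermi averaging and Pauli blocking. Rejecting blocked collisions event by event is equivalent to reducing $\mu$. The optical depths of the whole line and of the part ahead of a point are
\begin{equation}
\tau(b)=\int_{-\infty}^{\infty}\mu\,dz',\qquad \tau_+(b,z)=\int_z^{\infty}\mu\,dz' .
\end{equation}
Hadrons are produced with probability density $q(r)$, normally $\rho/A$. Then
\begin{equation}
\sr[\mu]=\int d^2b\,\left(1-e^{-\tau}\right),\qquad
T[\mu]=\int d^3r\;q\,e^{-f\tau_+}.
\label{eq:def}
\end{equation}
Reference~\cite{dytman} takes $f=(A-1)/A$ to remove the struck nucleon, and any $0<f\le1$ is allowed here. As in that work, $T$ carries no acceptance correction. We take $\rho$, $\mu$ and $q$ positive and continuously differentiable on $[0,R]$, and zero outside. The words increasing and decreasing are used in the weak sense.

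The toy model has $q=\rho/A$ and $\mu=\sigma_0\rho$, with the constant $\sigma_0$ fixed by $\sr$. The $z$ integrand in $T$ is then a total derivative, so
\begin{equation}
\Ttoy=\frac{\sr[f\sigma_0\rho]}{fA\sigma_0}.
\label{eq:toy}
\end{equation}
This form is familiar from effective nucleon numbers~\cite{km} and from neutron escape probabilities~\cite{case}.

\subsection{Transparency at fixed reaction cross section}

The main result compares two models tuned to the same beam data.

\begin{theorem}
\label{th:main}
Suppose that $\mu_2$, $\mu_1/\mu_2$ and $q/\mu_1$ are decreasing functions of $r$, and that $\sr[\mu_1]=\sr[\mu_2]$. Then $T[\mu_1]\le T[\mu_2]$, with equality only if $\mu_1=\mu_2$.
\end{theorem}

No limit is placed on the optical depth. To apply the theorem, let $\rho$ be decreasing, $q=\rho/A$, and $\mu$ a function of the local density with
\begin{equation}
\alpha\le\frac{d\ln\mu}{d\ln\rho}\le1
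\label{eq:class}
\end{equation}
for some $\alpha\ge0$. The right inequality says that the cross section does not grow with density, and the left one limits how fast it falls. Let $T_\alpha(\sr)$ be the transparency for $\mu\propto\rho^\alpha$, normalized to the given $\sr$. Apply Theorem~\ref{th:main} first with $\mu_1=\sigma_0\rho$, $\mu_2=\mu$, and then with $\mu_1=\mu$, $\mu_2\propto\rho^\alpha$. The result is
\begin{equation}
\boxed{\;\Ttoy(\sr)\le T\le T_\alpha(\sr).\;}
\label{eq:band}
\end{equation}
The lower edge does not depend on $\alpha$, and neither edge depends otherwise on the hadron or its energy. The band cannot be narrowed, because the power laws with exponents between $\alpha$ and 1 fill it.

If $\alpha$ is not known, the free cross section $\sfree$ (Fermi averaged and independent of $r$) can be used in its place.

\begin{theorem}
\label{th:free}
Let $q=\rho/A$, let $\mu$ and $\rho/\mu$ be decreasing in $r$, and let $\sigma(r)\le\sfree$. Define $\mu_*=\min(\sfree\rho,\mu_c)$, with the constant $\mu_c$ fixed by $\sr[\mu_*]=\sr[\mu]$. Put $\bar\sigma=A^{-1}\int\mu\,d^3r$ and $\sigma_*=A^{-1}\int\mu_*\,d^3r$. Then
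\begin{equation}
1\le\frac{T}{\Ttoy}\le\frac{\sigma_0}{\bar\sigma}\le\frac{\sigma_0}{\sigma_*}.
\label{eq:free}
\end{equation}
\end{theorem}

The quantities $\Ttoy$, $\sigma_0$ and $\sigma_*$ follow from $\rho$, $\sr$ and $\sfree$ with no model of the medium. The interval shrinks to a point as $\sigma_0\to\sfree$. We do not claim that its upper end is attained otherwise.

\section{Derivation}
\label{sec:der}

Theorem~\ref{th:main} is first reduced to an inequality for a single profile. That inequality is then proved by building up the nucleus one spherical layer at a time, in the spirit of invariant imbedding~\cite{bellman}.

\subsection{Monotonicity properties}

A superscript $a$ on an optical depth means that only the part inside $r<a$ is counted. For decreasing $\mu$, three facts are used repeatedly.
\begin{itemize}
\item[(a)] $\tau^a(b)$ decreases with $b$, and so does $\tau_+^a(b,z)$ at fixed $z$. The reason is that every point of the path moves to larger $r$.
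\item[(b)] For $b<a<s$, the depth of one crossing of the shell $a<r<s$ is $\int_a^s\mu\,r\,dr/\sqrt{r^2-b^2}$, which increases with $b$.
\item[(c)] (Chebyshev's inequality~\cite{hlp}.) The weighted mean of a monotone function rises if the weight is multiplied by a nonnegative factor that is monotone in the same sense. It falls if the factor is monotone in the opposite sense.
\end{itemize}

\subsection{Reduction to a single profile}

Define
\begin{equation}
B(a)=\int d^2b\;\tau^a e^{-\tau},\qquad P(a)=\int d^3r\;q\,\tau_+^a e^{-\tau_+}.
\end{equation}
These give the response of a beam experiment and of a production experiment to extra absorption inside radius $a$. The next three subsections show that, whenever $\mu$ and $q/\mu$ are decreasing,
\begin{equation}
\frac{P(a)}{B(a)}>\frac{P(R)}{B(R)},\qquad 0<a<R.
\label{eq:key}
\end{equation}
We first deduce Theorem~\ref{th:main} from this.

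Let $B_f$ and $P_f$ be the same quantities for the profile $f\mu$. The ratio $B_f(a)/B_f(R)$ is the mean of $\tau^a/\tau$ with weight $\tau e^{-\tau}e^{(1-f)\tau}d^2b$. Both $\tau^a/\tau$ and $e^{(1-f)\tau}$ decrease with $b$, by (a) and (b). Equation~(\ref{eq:key}) for $f\mu$, followed by (c), gives
\begin{equation}
\frac{P_f(a)}{P_f(R)}>\frac{B_f(a)}{B_f(R)}\ge\frac{B(a)}{B(R)}.
\label{eq:chain}
\end{equation}

Now join the two models by $\mu(r;\theta)=N(\theta)\,\mu_1^{1-\theta}\mu_2^{\theta}$, $0\le\theta\le1$, with $N$ chosen to keep $\sr$ fixed. As $N$ runs from 0 to $\infty$, $\sr$ rises from 0 to $\pi R^2$ with positive derivative. Hence $N(\theta)$ is unique and differentiable, and $N(0)=N(1)=1$. Both $\mu$ and $q/\mu$ are decreasing in $r$ for every $\theta$.

The function $g=\partial_\theta\ln\mu$ has radial derivative $g'=[\ln(\mu_2/\mu_1)]'\ge0$. Writing $g(r)=g(R)-\int_r^Rg'(a)\,da$, we find
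\begin{align}
0=\frac{d\sr}{d\theta}&=g(R)B(R)-\int_0^Rg'(a)B(a)\,da,\label{eq:dsig}\\
\frac{dT}{d\theta}&=-g(R)P_f(R)+\int_0^Rg'(a)P_f(a)\,da.
\end{align}
Elimination of $g(R)$ leaves
\begin{equation}
\frac{dT}{d\theta}=P_f(R)\int_0^Rg'(a)\left[\frac{P_f(a)}{P_f(R)}-\frac{B(a)}{B(R)}\right]da.
\label{eq:dT}
\end{equation}
By Eq.~(\ref{eq:chain}) this is positive unless $\mu_2/\mu_1$ is constant. In that case equality of the reaction cross sections forces $\mu_1=\mu_2$. Only Eq.~(\ref{eq:key}) remains to be shown.

\subsection{Collisions inside a given radius}

Consider the nucleus truncated at radius $s$, with $\mu$ and $q$ set to zero outside. Its ratio of total production response to total beam response is
\begin{equation}
\kappa(s)=\frac{\hat P(s)}{\hat B(s)},\qquad
\hat P(s)=\int_{r<s}d^3r\;q\,\tau_+^se^{-\tau_+^s},\qquad
\hat B(s)=\int d^2b\;\tau^se^{-\tau^s}.
\end{equation}
In particular $\kappa(R)=P(R)/B(R)$. With $m(r)=\int_r^R\mu\,dr'$, we will prove
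\begin{equation}
\frac{P(a)}{B(a)}\;\ge\;e^{m(a)}\kappa(a)+\int_a^Rq(r)\,e^{m(r)}dr\;>\;\kappa(R),
\label{eq:two}
\end{equation}
which contains Eq.~(\ref{eq:key}).

For the first inequality, take a line with $b<a$ and write $\tau=\tau^a+2d$, where $d(b)$ is the depth of each outer piece. Only hadrons produced inside $r<a$ or on the upstream outer piece contribute to $P(a)$. The two contributions give
\begin{equation}
P(a)=\int_{b<a}d^2b\;\tau^ae^{-\tau}\left[e^{d}F(b)+H(b)\right],
\label{eq:Psplit}
\end{equation}
where
\begin{equation}
F(b)=\frac{\int_{r<a}q\,\tau_+^ae^{-\tau_+^a}\,dz}{\tau^ae^{-\tau^a}},\qquad
H(b)=\int_a^Rq\,e^{\tau-\tau_+}\frac{r\,dr}{\sqrt{r^2-b^2}}.
\end{equation}
The integral in $H$ runs along the upstream piece. By (b), $d\ge m(a)$, and $\tau-\tau_+\ge m(r)$ on that piece. Hence $H\ge\int_a^Rq\,e^m dr$.

To treat $F$, pair the points $z$ and $-z$. Put $u=\tau_+^a(b,z)$ and $v=\tau_+^a(b,-z)$, so that $u+v=\tau^a$. Then
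\begin{equation}
F=\int_0^{\sqrt{a^2-b^2}}\!q\,\frac{ue^v+ve^u}{u+v}\,dz
=\int_0^{\sqrt{a^2-b^2}}\!q\left[1+\frac{uv}{u+v}\left(\frac{e^u-1}{u}+\frac{e^v-1}{v}\right)\right]dz.
\end{equation}
The bracket increases with both $u$ and $v$. At fixed $z$, each of $u$, $v$ and $q=(q/\mu)\mu$ decreases with $b$. Therefore $F$ decreases with $b$.

The mean of $F$ with weight $\tau^ae^{-\tau^a}d^2b$ is $\kappa(a)$. The weight in Eq.~(\ref{eq:Psplit}) has the extra factor $e^{-2d}$, which also decreases with $b$. By (c), the mean of $F$ with that weight is at least $\kappa(a)$. Dividing Eq.~(\ref{eq:Psplit}) by $B(a)$ gives the first inequality of Eq.~(\ref{eq:two}).

\subsection{Adding a surface layer}

The second inequality of Eq.~(\ref{eq:two}) follows by integrating $(e^m\kappa)'$ from $a$ to $R$, once we show that
\begin{equation}
\kappa'(s)<\mu(s)\,\kappa(s)+q(s).
\label{eq:ode}
\end{equation}
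In this subsection and the next, all depths refer to the nucleus truncated at $s$, and the superscript is dropped. Label the lines by $c=\sqrt{1-b^2/s^2}$, so that $d^2b=2\pi s^2c\,dc$, and write $\av{\cdot}=\int_0^1dc\,(\cdot)$. On each line define
\begin{equation}
w=e^{-\tau},\qquad J=\int q\,e^{-\tau_+}dz,\qquad G=\int q\,\tau_+e^{-\tau_+}dz.
\end{equation}
We also need the positive numbers
\begin{equation}
S=\av{w},\quad M=\av{\tau w},\quad y=\av{c(1-w)},\quad y_1=\av{c\tau w},\quad y_2=y-y_1.
\end{equation}
Then $\hat B=2\pi s^2y_1$ and $\hat P=2\pi s^2\av{cG}$, so $\av{cG}=\kappa y_1$.

A layer of thickness $ds$ lengthens a chord by $ds/c$ at each end. At fixed $b$,
\begin{equation}
\partial_s\tau=\frac{2\mu(s)}{c},\qquad \partial_sG=\frac{\mu(s)(J-G)+q(s)\,\tau w}{c}.
\end{equation}
The factors $1/c$ cancel against $d^2b$, and there is no boundary term because $\tau$ and $G$ vanish at $b=s$. Thus $\hat B'=4\pi s^2\mu(s)(S-M)$ and $\hat P'=2\pi s^2[\mu(s)\av{J-G}+q(s)M]$. It follows that
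\begin{equation}
y_1\left[\kappa'-q(s)\right]=\mu(s)\av{J-G}+q(s)(M-y_1)-2\mu(s)\,\kappa\,(S-M).
\label{eq:kp}
\end{equation}
The source is eliminated with two estimates,
\begin{equation}
q(s)\le\mu(s)\frac{\av{cG}}{y_2},\qquad \av{J-G}\le M\,\frac{\av{cG}}{y_2}.
\label{eq:src}
\end{equation}
The first holds because $q(r)\ge\mu(r)q(s)/\mu(s)$ for $r<s$, while the source $q=\mu$ gives $G=1-w-\tau w$ and so $\av{cG}=y_2$.

The second estimate is linear in $q$. Since $q/\mu$ is decreasing, $q$ is a positive superposition of sources that equal $\mu$ for $r<L$ and vanish elsewhere, with $L\le s$. It suffices to treat one of them. On a line with $b<L$, write $\tau=x+2d$, where $x$ is the depth inside $L$. Direct integration gives
\begin{equation}
J=e^{-d}(1-e^{-x}),\qquad J-G=J\,[k(x)-d],\qquad k(x)\equiv\frac{x}{e^x-1}.
\end{equation}
The function $k(x)+x/2=(x/2)\coth(x/2)$ is increasing, so $k(x)-d\le k(\tau)$. Writing $k$ for $k(\tau)$, we obtain
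\begin{equation}
J-G\le Jk,\qquad G\ge J(1-k).
\label{eq:JG}
\end{equation}
Both relations also hold for $b\ge L$, where $J=G=0$. For $b<L$,
\begin{equation}
\frac{J}{1-w}=\frac{1}{\cosh d+\coth(x/2)\sinh d},
\end{equation}
so $J/(1-w)$ increases with $c$ on all of $(0,1]$, by (a) and (b). The function $k/[c(1-k)]$ decreases with $c$. By (c), its mean with weight $cJ(1-k)$ is at most its mean with weight $c(1-w)(1-k)$:
\begin{equation}
\frac{\av{Jk}}{\av{cJ(1-k)}}\le\frac{\av{(1-w)k}}{\av{c(1-w)(1-k)}}=\frac{M}{y_2}.
\end{equation}
Together with Eq.~(\ref{eq:JG}), this proves the second estimate.

Since $M\ge y_1$, both estimates can be inserted into Eq.~(\ref{eq:kp}). This yields
\begin{equation}
\frac{\kappa'-q(s)}{\mu(s)\,\kappa}\le\frac{2M-y_1}{y_2}-\frac{2(S-M)}{y_1}
=1+\frac{2y}{y_2}\left(D-\frac12\right),
\qquad D\equiv\frac{S}{y}-\frac{S-M}{y_1}.
\end{equation}
Equation~(\ref{eq:ode}) is therefore reduced to $D<1/2$, which involves only the absorption profile.

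\subsection{Comparison with a uniform sphere}

The depth of a chord is
\begin{equation}
\tau(c)=2sc\int_0^1\mu\!\left(s\sqrt{1-c^2(1-\xi^2)}\right)d\xi ,
\end{equation}
so $\tau(c)/c$ is increasing. Then $c\,d\tau/dc\ge\tau$ and $d(cw)/dc\le(1-\tau)w$. Integration gives $S-M\ge w(1)>0$.

We now show that a uniform sphere has the largest $D$ at given $y$. The argument is a single-crossing comparison of the kind used in reliability theory~\cite{barlow}. Choose $\lambda>0$ so that $w_0=e^{-\lambda c}$ gives the same $y$ as $w$, and mark its other averages with a superscript 0. Because $\tau/c$ is increasing, $\delta=w-w_0$ is nonnegative below some $c_*>0$ and nonpositive above it. Since $\av{c\delta}=0$,
\begin{equation}
\av{\delta}=\av{(1-c/c_*)\delta}\ge0,\qquad \av{c^2\delta}=\av{c(c-c_*)\delta}\le0.
\end{equation}
Concavity of $-w\ln w$ gives $\tau w\le\lambda cw_0+(\lambda c-1)\delta$. Averaging this with weights 1 and $c$ shows that $M\le M^0$ and $y_1\le y_1^0$. We also have $S\ge S^0$ and $y_1^0<y$. Using $S>M$ in the first step,
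\begin{equation}
D\le\frac Sy-\frac{S-M}{y_1^0}=\frac{M}{y_1^0}-S\left(\frac1{y_1^0}-\frac1y\right)\le D^0.
\end{equation}

To evaluate $D^0$, let $I_n=\av{c^ne^{-\lambda c}}$. These integrals obey $\lambda I_0=1-e^{-\lambda}$ and $\lambda I_n=nI_{n-1}-e^{-\lambda}$ for $n\ge1$. Hence $S^0=I_0$, $S^0-M^0=e^{-\lambda}$, $y_1^0=\lambda I_2$, $2y=\lambda(I_0-I_2)$ and $\lambda(I_1-I_3)=I_0-3I_2$. It follows that
\begin{equation}
\frac{S^0-M^0}{y_1^0}=\frac3\lambda-n_1,\qquad \frac{S^0}{y}=\frac3\lambda-n_2,\qquad
n_1\equiv\frac{I_3}{I_2},\quad n_2\equiv\frac{I_1-I_3}{I_0-I_2},
\label{eq:n}
\end{equation}
so $D^0=n_1-n_2$. Here $n_1$ and $n_2$ are the means of $c$ with weights $c^2e^{-\lambda c}$ and $(1-c^2)e^{-\lambda c}$. Each decreases with $\lambda$, since its derivative is minus a variance. On an interval $[\lambda_1,\lambda_2]$ we therefore have $D^0\le n_1(\lambda_1)-n_2(\lambda_2)$.

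Table~\ref{tab} covers $\lambda\le6$. For $\lambda\ge6$, the first relation in Eq.~(\ref{eq:n}) gives $D^0<n_1<3/\lambda\le1/2$. Thus $D<1/2$ always, and the proof of Theorem~\ref{th:main} is complete.

\begin{table}[h]
\caption{Bounds on $D^0$. The values of $n_1$ and $n_2$ follow from the recursion for $I_n$ and are rounded to three decimals.}
\label{tab}
\begin{tabular}{c@{\qquad}c@{\qquad}c@{\qquad}c}
\hline\hline
$[\lambda_1,\lambda_2]$ & $n_1(\lambda_1)$ & $n_2(\lambda_2)$ & $D^0$\\
\hline
$[0,2]$ & 0.750 & 0.270 & $<0.49$\\
$[2,4]$ & 0.663 & 0.196 & $<0.47$\\
$[4,6]$ & 0.558 & 0.148 & $<0.42$\\
\hline\hline
\end{tabular}
\end{table}

\subsection{Bound from the free cross section}

The first inequality of Theorem~\ref{th:free} is a case of Theorem~\ref{th:main}. For the second, consider the escape probability from radius $r$,
\begin{equation}
t(r)=\frac12\int_0^1d(\cos\vartheta)\left[e^{-f\tau_+}+e^{-f(\tau-\tau_+)}\right],
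\end{equation}
where the depths are taken at $b=r\sin\vartheta$, $z=r\cos\vartheta$. Here $\tau_+\le\tau/2$, and both $\tau_+$ and $\tau$ decrease with $r$ at fixed $\vartheta$. The bracket rises when $\tau_+$ is lowered at fixed $\tau$, and rises again when $\tau$ is then lowered. So $t(r)$ is increasing. The cross section $\sigma(r)$ is increasing too, and (c) gives
\begin{equation}
\sr[f\mu]=f\int\rho\,\sigma\,t\,d^3r\ge fA\bar\sigma\,T.
\label{eq:cheb}
\end{equation}
Along the path from $\mu_1=\sigma_0\rho$ to $\mu_2=\mu$, Eqs.~(\ref{eq:chain}) and (\ref{eq:dsig}) give
\begin{equation}
\frac{d\sr[f\mu]}{d\theta}=B_f(R)\int_0^Rg'(a)\left[\frac{B(a)}{B(R)}-\frac{B_f(a)}{B_f(R)}\right]da\le0.
\end{equation}
By Eq.~(\ref{eq:toy}), $\sr[f\mu]\le fA\sigma_0\Ttoy$. With Eq.~(\ref{eq:cheb}) this proves the second inequality.

For the third, note that $\mu_c$ exists because $\sr[\mu]\le\sr[\sfree\rho]$. The region where $\mu>\mu_c$ is a ball $r<r_*$, possibly empty. The difference $\mu-\mu_*$ is positive inside this ball and nonpositive outside. Let $S_*(r)>0$ be the average over the sphere of radius $r$ of $e^{-\tau(b)}$, computed for $\mu_*$. It is increasing by (a). Since $\sr$ is a concave functional of $\mu$,
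\begin{equation}
0=\sr[\mu]-\sr[\mu_*]\le\int(\mu-\mu_*)\,S_*\,d^3r\le S_*(r_*)\,A\,(\bar\sigma-\sigma_*).
\end{equation}
Hence $\bar\sigma\ge\sigma_*$, and Theorem~\ref{th:free} follows.

\section{Models}
\label{sec:models}

Condition~(\ref{eq:class}) can be read off from a medium correction without running a cascade. The logarithmic slope of a sum of channels is a weighted mean of their slopes, so it is enough to check each channel.

\subsection{Inelastic NN scattering}

NuWro uses $\sigma\propto1-\eta\rho/\rho_0$, where $\eta=0.2$ and $\rho_0$ is the saturation density~\cite{ns,klakow}. The slope is $(\rho_0-2\eta\rho)/(\rho_0-\eta\rho)$. For $\rho\le\rho_0$, Eq.~(\ref{eq:class}) holds with $\alpha=3/4$.

More can be said if this form is used for the whole cross section with $0\le\eta\le1/2$. Any two such models with the same $\sr$ satisfy the hypotheses of Theorem~\ref{th:main}, so $T$ rises strictly with $\eta$ at fixed $\sr$. The pair $(\sr,T)$ therefore determines both $\eta$ and the normalization uniquely.

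\subsection{Pauli blocking}

For isotropic, energy-independent NN scattering in a local Fermi gas, the blocking factor is $1-7\epsilon/5$~\cite{cv}. Here $\epsilon=E_F/E\le1/2$ is the ratio of the Fermi energy to the nucleon kinetic energy. Since $E_F\propto\rho^{2/3}$,
\begin{equation}
\frac{d\ln\mu}{d\ln\rho}=\frac{1-7\epsilon/3}{1-7\epsilon/5}.
\end{equation}
The slope is nonnegative for $\epsilon\le3/7$ and at least $3/4$ for $\epsilon\le15/77$. With a central Fermi energy of 37~MeV, the lower bound in Eq.~(\ref{eq:band}) applies above 87~MeV, and $\alpha=3/4$ applies above 190~MeV. Tabulated corrections, such as those based on Ref.~\cite{pp}, can be checked in the same way, but we have not done so.

\subsection{Pions near the $\Delta$ resonance}

A simple description of collision broadening has $\sigma\propto\Gamma/[(W-M_\Delta)^2+\Gamma^2/4]$, with $\Gamma=\Gamma_0+\gamma\rho$, $\gamma\ge0$ and $W$ the $\pi N$ invariant mass. For $|W-M_\Delta|\le\Gamma_0/2$ one has $-1\le d\ln\sigma/d\ln\Gamma\le0$. Equation~(\ref{eq:class}) then holds with $\alpha=\Gamma_0/\Gamma_{max}$, where $\Gamma_{max}$ is the width at the center. The nucleus is very opaque at these energies, so an expansion in optical depth would be of no use. The model of Salcedo {\it et al.}~\cite{salcedo} contains further terms and needs its own check.

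\section{Comparisons}
\label{sec:comp}

The edges of the band take a simple form for a Gaussian density, $\rho\propto e^{-r^2/r_0^2}$ with $R\to\infty$. For $\mu\propto\rho^\alpha$, let $\tau_0$ be the depth of a diameter. Equation~(\ref{eq:def}) becomes
\begin{equation}
\sr=\frac{\pi r_0^2}{\alpha}\,{\rm Ein}(\tau_0),\qquad
T_\alpha=\int_0^1dU\int\frac{dZ}{\sqrt{2\pi}}\,e^{-Z^2/2}\exp\left[-f\tau_0U^\alpha Q(\sqrt\alpha Z)\right],
\end{equation}
where ${\rm Ein}(x)=\int_0^x(1-e^{-u})\,du/u$ and $Q$ is the upper tail of the standard normal distribution. At $\alpha=1$ this gives $\Ttoy={\rm Ein}(f\tau_0)/(f\tau_0)$.

As a rough model of protons in carbon, take an rms radius of 2.47~fm, $f=11/12$ and $\sr=230$~mb, so that $\sr/\pi r_0^2=1.80$. The toy model has $\tau_0=3.37$ and $\Ttoy=0.556$. For $\alpha=3/4$ one finds $\tau_0=2.07$. The integral can be expanded in $Q-1/2$, which is symmetric with variance $\arcsin[\alpha/(1+\alpha)]/2\pi$. The first two terms are 0.601 and 0.025, and the rest add less than 0.001. To two decimals,
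\begin{equation}
0.56\le T\le0.63
\end{equation}
for every medium correction with $\alpha=3/4$.

The band is 13\% wide. This is comparable to the 10--15\% rise in transparency that NN correlations produce in NuWro~\cite{dytman}. In this example, an excess of about 10\% over the toy curve would not by itself be evidence for correlations. An analysis of data would need a realistic density and acceptance corrections.

\section{Discussion}
\label{sec:disc}

A formation zone reduces the absorption of a produced hadron and leaves $\sr$ unchanged. So does a correlation hole applied only at production, if its pair distribution does not exceed one. The bound $T\ge\Ttoy$ survives both. An excess over the upper edge, on the other hand, cannot come from medium effects that obey Eq.~(\ref{eq:class}). Suppose it is attributed to a fixed formation length $\ell$. This raises $T$ by at most a factor $e^{f\mu(0)\ell}$. Also $\mu(0)\le\sigma_0\rho(0)$, since otherwise $\mu$ would exceed $\sigma_0\rho$ everywhere. An observed value $T_{obs}$ therefore requires
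\begin{equation}
\ell\ge\frac{\ln(T_{obs}/T_\alpha)}{f\sigma_0\rho(0)}.
\end{equation}

Theorem~\ref{th:main} allows other production distributions. Equation~(\ref{eq:band}), with both edges computed for the new source, holds whenever $q/\rho$ is decreasing. Examples are production on nucleon pairs, $q\propto\rho^2$, and knockout from the $1s$ shell of an oscillator $p$-shell nucleus. The $1p$ density is the difference of the total and $1s$ densities, so it is bounded on both sides by subtraction. This constrains shell transparencies of the kind considered in Ref.~\cite{gj}.

A central mean field can also be included. Let $p(r)$ be the local momentum, and suppose that $X(r)=r\,p(r)/p(\infty)$ is smooth with $X'>0$. Conservation of angular momentum gives the path element $X\,dX/(X'\sqrt{X^2-b^2})$. In the variable $X$ the problem is then exactly Eq.~(\ref{eq:def}), with absorption $\mu/X'$ and source $q\,r^2/(X^2X')$. Theorem~\ref{th:main} thus holds for curved trajectories if $\mu_2/X'$, $\mu_1/\mu_2$ and $q/(p^2\mu_1)$ are decreasing. Both models must use the same potential.

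Some fitted densities have a small central dip. Suppose that filling it raises $\rho$, and therefore $\mu$, by at most a factor $1+\zeta$. Then $\sr$ changes by at most the same factor. The change in $T$ is less than $\zeta$, because the escape factor moves by at most $\zeta/e$ and the reweighting of the source contributes at most $\zeta/4$. For the carbon-like form $(1+1.08\,r^2/r_0^2)e^{-r^2/r_0^2}$, $\zeta=0.003$.

The requirement that $\mu$ decrease outward cannot simply be dropped. Take uniform $\rho$ and $f=1$, and concentrate the absorption in a thin surface layer of radial depth $\nu\gg1$. Then
\begin{equation}
1-\frac{\sr}{\pi R^2}=\int_0^12c\,e^{-2\nu/c}dc\simeq\frac{e^{-2\nu}}{\nu},\qquad
T=\int_0^13c^2e^{-\nu/c}dc\simeq\frac{3e^{-\nu}}{\nu}.
\end{equation}
For a uniform absorber whose diameter has depth $\lambda\gg1$, the same quantities are $2/\lambda^2$ and $3/(2\lambda)$. At equal $\sr$ this gives $T/\Ttoy\simeq\sqrt{8/\nu}$, which tends to zero even though absorption was moved outward.

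Several cases are not covered. When the cross section rises with density, as in two-nucleon absorption of slow pions, Eq.~(\ref{eq:dT}) shows that $T$ falls below $\Ttoy$ to first order in the modification. We have not proved this for a finite modification. For slow nucleons, blocking can be strong enough to make $\mu$ peak at the surface. Cascades with finite-range interactions~\cite{isaacson} and quantum distortion lie outside Eq.~(\ref{eq:def}).

\section{Conclusions}

The probe-independent relation between $\sr$ and transparency has been extended to cascades with medium suppression of the cross section. Under the stated monotonicity conditions, models tuned to the same $\sr$ are ordered in transparency by the steepness of their suppression, at any opacity. The curve of Ref.~\cite{dytman} is the lower edge of the allowed band, and a power-law profile gives the upper edge.

These bounds give direct tests for generator validation. A transparency below $\Ttoy$ cannot be reproduced by any medium suppression in this class, with or without a formation zone. A value inside the band can be explained by medium effects alone. A value above the bound of Theorem~\ref{th:free} calls for other physics, such as correlations or a formation zone. All three tests need $\sr$ and $T$ for the same nucleus and energy, which makes paired measurements on argon especially valuable.

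\begin{thebibliography}{99}
\bibitem{nustec} A.~P.~Furmanski {\it et al.}, arXiv:2611.10465.
\bibitem{t2k} K.~Abe {\it et al.} (T2K), arXiv:2606.14015.
\bibitem{serber} R.~Serber, Phys. Rev. {\bf 72}, 1114 (1947).
\bibitem{metropolis} N.~Metropolis {\it et al.}, Phys. Rev. {\bf 110}, 185 (1958).
\bibitem{clas} S.~Dytman {\it et al.} (CLAS), arXiv:2508.01905.
\bibitem{pp} V.~R.~Pandharipande and S.~C.~Pieper, Phys. Rev. C {\bf 45}, 791 (1992).
\bibitem{ns} K.~Niewczas and J.~T.~Sobczyk, Phys. Rev. C {\bf 100}, 015505 (2019), arXiv:1902.05618.
\bibitem{kelly} J.~J.~Kelly, Phys. Rev. C {\bf 54}, 2547 (1996), arXiv:nucl-th/9607001.
\bibitem{isaacson} J.~Isaacson, W.~I.~Jay, A.~Lovato, P.~A.~N.~Machado and N.~Rocco, Phys. Rev. C {\bf 103}, 015502 (2021), arXiv:2007.15570.
\bibitem{niko} A.~Nikolakopoulos {\it et al.}, Phys. Rev. C {\bf 105}, 054603 (2022), arXiv:2202.01689.
\bibitem{gj} R.~Gonz\'alez-Jim\'enez {\it et al.}, arXiv:2610.06022.
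\bibitem{dytman} S.~Dytman, Y.~Hayato, R.~Raboanary, J.~T.~Sobczyk, J.~Tena-Vidal and N.~Vololoniaina, Phys. Rev. D {\bf 104}, 053006 (2021), arXiv:2103.07535.
\bibitem{dresner} L.~Dresner, J. Math. Phys. {\bf 2}, 829 (1961).
\bibitem{km} K.~S.~K\"olbig and B.~Margolis, Nucl. Phys. B {\bf 6}, 85 (1968).
\bibitem{case} K.~M.~Case, F.~de~Hoffmann and G.~Placzek, {\it Introduction to the Theory of Neutron Diffusion} (Los Alamos Scientific Laboratory, 1953).
\bibitem{bellman} R.~Bellman, R.~Kalaba and G.~M.~Wing, J. Math. Phys. {\bf 1}, 280 (1960).
\bibitem{hlp} G.~H.~Hardy, J.~E.~Littlewood and G.~P\'olya, {\it Inequalities} (Cambridge University Press, 1952).
\bibitem{barlow} R.~E.~Barlow and F.~Proschan, {\it Statistical Theory of Reliability and Life Testing} (Holt, Rinehart and Winston, 1975).
\bibitem{klakow} D.~Klakow, G.~Welke and W.~Bauer, Phys. Rev. C {\bf 48}, 1982 (1993).
\bibitem{cv} E.~Clementel and C.~Villi, Nuovo Cimento {\bf 2}, 176 (1955).
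\bibitem{salcedo} L.~L.~Salcedo, E.~Oset, M.~J.~Vicente-Vacas and C.~Garcia-Recio, Nucl. Phys. A {\bf 484}, 557 (1988).
\end{thebibliography}

\end{document}
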